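\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\D}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\Ko}{K^{\mathrm o}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Failure of convexity for interior free boundaries]
{Failure of convexity for free boundaries with singular term\\ (interior case)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the interior free boundary problem
\[
\begin{cases}
\Delta u=g(u)&\text{in }\{u>0\},\\
u=1&\text{on }\p K,\\
|\D u|=0&\text{on }\p\{u=0\},
\end{cases}
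\]
in a convex body $K\subset\R^n$, where $g$ blows up at the origin, as does
$g(u)=u^q$ for $-1<q<0$. Jeon and Shahgholian conjectured that it has a
solution with convex sublevel sets. We disprove this in every dimension
$n\ge2$, for every locally Lipschitz singular term satisfying their growth bounds.

Our main result is that the free boundary itself loses convexity. For every such
$g$ and all large $n$ there is a smooth uniformly convex $K$ in which the dead
core $\{u=0\}$ of every solution is nonempty and not convex. There is another in
which the dead core of every energy minimizer is disconnected. For powers the
condition $q<0$ is sharp.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Let $K\subset\R^n$, $n\ge2$, be a convex body, that is, a compact convex set with
nonempty interior $\Ko$. This paper is about nonnegative solutions of
\begin{equation}\label{eq:main}
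\begin{cases}
\Delta u=g(u)&\text{in }\Omega:=\{u>0\}\cap\Ko,\\
u=1&\text{on }\p K,\\
|\D u|=0&\text{on }\p\Omega\cap\Ko.
\end{cases}
\end{equation}
The model case is the Alt--Phillips equation \cite{AP}, where $g(u)=u^q$ and
$-1<q<1$. It is the obstacle problem when $q=0$, and after normalization it
tends to the Bernoulli problem as $q\to-1$. The set $\{u=0\}$ is called the
\emph{dead core}, and its boundary is the free boundary. A basic question is
whether the dead core inherits the convexity of $K$.

The known answers are positive. In the plane, convexity was proved by
Friedman--Phillips \cite{FP} for suitable bounded $g$, and by Dolbeault--Monneau
\cite{DM} for nondecreasing $g$ with $g(0)>0$. In every dimension, it was proved
by Kawohl \cite{Kaw} for the obstacle problem, and Henrot--Shahgholian \cite{HS}
constructed convex solutions of the interior Bernoulli problem. Convex solutions
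are therefore available at both ends of the singular range $-1<q<0$.

Inside that range, Jeon--Shahgholian \cite{JS} treated the exterior problem, posed
in $\R^n\setminus K$, and obtained solutions with convex level sets for a class
of operators that includes the Laplacian. They conjectured that the interior
problem has a solution whose sublevel sets $\{u<l\}$ are convex, and suggested
that all solutions have this property \cite[Conjecture 2]{JS}. The dead core of
such a solution is convex.

We show that the conjecture is false, and that even this last consequence fails.
The nonlinearity is not chosen for the purpose: the failure occurs for each
singular power, and for all solutions at once.

Non-convex level sets are known for other problems. See Acker \cite{Ack} for free
boundary problems from plasma physics and fluid dynamics, Monneau--Shahgholian
\cite{MS} for convex rings, and Wang \cite{Wang} for the mean curvature equation.
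Hamel--Nadirashvili--Sire \cite{HNS} found such solutions of $-\Delta v=f(v)$ in
convex planar domains for specially constructed $f$. The closest earlier work is
that of Zhang \cite{Z1}, who did so for the minimal solutions with $f(v)=e^v$ and
$f(v)=(1+v)^p$; see also the survey \cite{Z2}. The examples in \cite{HNS,Z1}
concern intermediate level sets of selected solutions, and have no free boundary.
We know of no published example of a non-convex dead core for \eqref{eq:main}.

\subsection{Approach and methodology}
In a slab $\{|x_n|<R\}$, positive one-dimensional solutions exist up to a critical
half-width $R_*$. When $g$ is singular and $R$ is slightly below $R_*$, they
coexist with a solution that has a dead core and smaller energy.

Now cut the slab down to a cylinder of radius $\ell$, and let the dimension be
large. We prove three facts, with constants independent of $n$.
\begin{itemize}
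\item If $R>R_*$, a dead core is \emph{created} once $\ell\ge C(R)\sqrt n$.
\item If $R$ is slightly below $R_*$, a dead core \emph{spreads} once $\ell\ge Cn$.
\item If $R\le R_*$, a dead core is \emph{blocked} when $\ell\le cn$.
\end{itemize}
The third fact holds because the lateral boundary of a dead core would have mean
curvature of order at least $n/\ell$. It is essential that $c$ does not degenerate
as $R\uparrow R_*$. Since $\sqrt n\ll n$, the pairs $(\ell,R)$ that allow a dead
core do not form a convex set. Our domains are cones whose cross-sections detect
this.

Slowly varying domains were used for counterexamples in \cite{Wang,Z1}, and the
relevance of a turning point of the one-dimensional problem was pointed out in
\cite{Z1}. The spreading argument is a version of the classical method of sliding
a minimizer of an auxiliary problem; compare Cl\'ement--Sweers \cite{CS}. The new
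ingredient is the separation of the scales $\sqrt n$ and $n$. No regularity of the
free boundary is used.

\subsection{Main results}
Fix $-1<a<0<b<1$ and $c_1,C_1>0$. We assume that
\begin{equation}\label{eq:g}
\begin{cases}
g\text{ is locally Lipschitz on }(0,1],\\
c_1t^b\le g(t)\le C_1t^a\quad\text{for }0<t\le1.
\end{cases}
\end{equation}
The growth bounds are those of \cite{JS}. Put
\[
G(t):=\int_0^tg(s)\,ds,\qquad
T(\de):=\int_\de^1\frac{dt}{\sqrt{2(G(t)-G(\de))}},\quad 0\le\de\le1.
\]
For $\de>0$, the even solution of $U''=g(U)$ with $U(0)=\de$ reaches the value $1$
at $\pm T(\de)$. Since $G(\de+s)-G(\de)\ge c_1s^{1+b}/2$, dominated convergence
shows that $T$ is finite and continuous on $[0,1]$. Our only further assumption is
\begin{equation}\label{eq:fold}
R_*:=\max_{[0,1]}T>T(0).
\end{equation}
\emph{Condition \eqref{eq:fold} holds whenever $g(t)\to\infty$ as $t\to0$}; see
Proposition~\ref{prop:singular} in Appendix~\ref{app:singular}. In particular it
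holds for $g(t)=t^q$, $-1<q<0$.

A \emph{solution} of \eqref{eq:main} is a function $u\in C(K)\cap C^1(\Ko)$ such
that $0\le u\le1$, $u=1$ on $\p K$, and $\Delta u=g(u)$ in $\Omega$. The gradient
then vanishes on the dead core. A \emph{minimizer} is a function that minimizes
\[
\int_K\Big(\frac12|\D u|^2+G(u)\Big)
\quad\text{among all }u\in1+H^1_0(\Ko)\text{ with }0\le u\le1.
\]
Minimizers exist by the direct method. If $g$ is extended by $0$ for $t\le0$ and
by $g(1)t^a$ for $t>1$, truncation shows that the constraint $0\le u\le1$ can be
dropped. Minimizers of such functionals belong to $C^{1,\alpha}_{\rm loc}(\Ko)$
(see \cite{GG} or \cite[Theorem 5]{JS}) and are continuous up to $\p K$
\cite[Chapter 7]{Giu}. Hence they are solutions, and \eqref{eq:main} is solvable
in every convex body.

\begin{theorem}\label{thm:nonconvex}
Let $g$ satisfy \eqref{eq:g} and \eqref{eq:fold}. There is $n_0=n_0(g)$ such that
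for every $n\ge n_0$ there is a smooth uniformly convex body $K\subset\R^n$ in
which the dead core of every solution of \eqref{eq:main} is nonempty and not
convex.
\end{theorem}

For minimizers the dead core need not even be connected.

\begin{theorem}\label{thm:disconnected}
Let $g$ and $n_0$ be as in Theorem~\ref{thm:nonconvex}. For every $n\ge n_0$ there
is a smooth uniformly convex body $K\subset\R^n$ in which the dead core of every
minimizer is disconnected.
\end{theorem}

The conjecture of \cite{JS} concerns all sublevel sets. In that form it fails in
every dimension, already for ellipsoids.

\begin{theorem}\label{thm:levels}
Let $g$ satisfy \eqref{eq:g} and \eqref{eq:fold}, and let $n\ge2$ and $R>R_*$. For
all small $\e>0$, every solution of \eqref{eq:main} in
\[
K_\e:=\{\e^2|x'|^2+x_n^2/R^2\le1\}
\]
has a nonempty dead core and a non-convex sublevel set $\{u<l\}$ with $0<l<1$.
\end{theorem}

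For nonnegative powers the classical concavity maximum principle applies; see
Proposition~\ref{prop:positive} in Appendix~\ref{app:positive}. Together with
Theorems~\ref{thm:nonconvex} and \ref{thm:levels}, it gives the exact threshold.

\begin{corollary}
For $g(t)=t^q$, $-1<q<1$, the following are equivalent.
\begin{enumerate}
\item $q\ge0$.
\item In every dimension, every smooth convex body admits a solution whose dead
core is convex or empty.
\item Every smooth convex body in the plane admits a solution with convex sublevel
sets.
\end{enumerate}
\end{corollary}

\begin{remark}
The theorems also cover bounded terms that vanish at the origin. For $0<\e<1$, the
function $g_\e(t)=t^b(t+\e)^{a-b}$ satisfies \eqref{eq:g} with constants
independent of $\e$. By dominated convergence, its function $T$ tends pointwise to
that of $t^a$ as $\e\to0$. So \eqref{eq:fold} holds for small $\e$.
\end{remark}

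\begin{remark}
Our $n_0$ is large, and we have not tried to optimize it. We do not know whether
Theorem~\ref{thm:nonconvex} holds for singular powers when $n=3$. Our method also
says nothing about general nondecreasing $g$, for which \eqref{eq:fold} fails.
\end{remark}

\subsection{Notation}
We write $x=(x',x_n)$ with $x'\in\R^{n-1}$. When $n\ge3$ we also write
$x=(x_1,z,x_n)$ with $z\in\R^{n-2}$. Closed cylinders are denoted by
\[
Q(\ell,R):=\{x:\ |x'|\le\ell,\ |x_n|\le R\},
\]
and $|B'_\ell|$ is the volume of a ball of radius $\ell$ in $\R^{n-1}$.
In Sections~\ref{sec:one} and \ref{sec:two}, constants depend only on $g$ and on
the parameters indicated. \emph{They never depend on $n$, $K$ or $u$.}

\section{Proof of Theorem~\ref{thm:nonconvex}}\label{sec:one}

We establish the three facts from the introduction in
Subsections~\ref{sub:create}--\ref{sub:block}, and construct the domain in
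Subsection~\ref{sub:domain}. Throughout, $g$ satisfies \eqref{eq:g} and
\eqref{eq:fold}, and $u$ is a solution in a convex body $K$.

By elliptic regularity $u\in C^2(\Omega)$. Since $g(1)>0$, we have $u<1$ in $\Ko$.
Moreover, if a $C^2$ function $w$ touches $u$ from above at $\bar x\in\Ko$ and
$w(\bar x)>0$, then
\begin{equation}\label{eq:touch}
\Delta w(\bar x)\ge g(w(\bar x)).
\end{equation}

\subsection{Creation of a dead core}\label{sub:create}
We begin with a dimension-free form of non-degeneracy.

\begin{lemma}\label{lem:nondeg}
For $0<h<1$ there is $\eta(h)\in(0,1)$ with the following property. If
$x^0+Q(\sqrt n,h)\subset K$ and $u\le\eta(h)$ on this cylinder, then $u(x^0)=0$.
\end{lemma}

\begin{proof}
Assume $x^0=0$. Let $\phi(x):=x_n^2+|x'|^2/n$, so that $\Delta\phi\le4$ and
$|\D\phi|^2\le4\phi$. Put $\gamma:=1/(1-b)>1$ and $w:=c\phi^\gamma$. Then $w$ is
$C^2$, and for a small constant $c\in(0,1)$
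\[
\Delta w\le4c\gamma^2\phi^{\gamma-1}\le c_1c^b\phi^{\gamma-1}=c_1w^b.
\]
On the boundary of the cylinder, $w\ge ch^{2\gamma}=:\eta(h)$. At a positive
interior maximum of $u-w$ we would have $\Delta u\ge c_1u^b>c_1w^b\ge\Delta w$,
which is impossible. Hence $u\le w$, and $u(0)=0$.
\end{proof}

\begin{lemma}\label{lem:create}
For every $R>R_*$ there is a constant $A(R)$ such that $u(x^0)=0$ whenever
$x^0+Q(A(R)\sqrt n,R)\subset K$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Choose $h\in(0,1)$ with $R':=R-h>R_*$, and let $\eta:=\eta(h)$.
Choose $\theta\in(0,1)$ with $R_*<\sqrt\theta\,R'$. Take a smooth, bounded,
positive function $\tilde g$ on $\R$ such that
\[
\theta g\le\tilde g<g\quad\text{on }[\eta,1].
\]
Let $W(y,\de)$ solve $W_{yy}=\tilde g(W)$ with $W(0,\de)=\de$ and $W_y(0,\de)=0$.
This function is smooth, even in $y$, and strictly increasing in $|y|$. If
$\eta\le\de<1$, it reaches $1$ at some $|y|\le T(\de)/\sqrt\theta<R'$. Therefore
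\begin{equation}\label{eq:W}
W\ge\de\quad\text{and}\quad W(\pm R',\de)>1\qquad\text{for all }\de\ge\eta.
\end{equation}
For $\eta\le\tau\le2$ define
\[
w_\tau(x):=W\big(x_n,\tau+|x'|^2/\ell^2\big),\qquad x\in Q(\ell,R').
\]
The derivatives of $W$ are bounded on $[-R',R']\times[\eta,3]$, so
\[
\Delta w_\tau=\tilde g(w_\tau)+\frac{2(n-1)}{\ell^2}W_\de
+\frac{4|x'|^2}{\ell^4}W_{\de\de}\le\tilde g(w_\tau)+\frac{Cn}{\ell^2}.
\]
Take $\ell=A'\sqrt n$, where $C/(A')^2<\min_{[\eta,1]}(g-\tilde g)$. Then
$\Delta w_\tau<g(w_\tau)$ wherever $w_\tau\le1$.

\medskip\noindent\emph{Step 2.} Suppose that $\xi+Q(\ell,R')\subset K$. By
\eqref{eq:W}, each $w_\tau$ is at least $\eta$ and exceeds $1$ on
$\p Q(\ell,R')$. Also $w_2>1$ everywhere. As $\tau$ decreases from $2$ to $\eta$, a
first contact between $w_\tau$ and $u(\xi+\cdot)$ would be interior and would
violate \eqref{eq:touch}. Hence $u(\xi)<w_\eta(0)=\eta$.

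With $A(R):=A'+1$, this applies to every $\xi\in x^0+Q(\sqrt n,h)$.
Lemma~\ref{lem:nondeg} now gives $u(x^0)=0$.
\end{proof}

\subsection{Spreading of a dead core}\label{sub:spread}
For $0\le\la\le G(1)$ let
\[
S(\la):=\int_0^1\sqrt{2(G(t)-\la)_+}\,dt.
\]
By Fubini's theorem,
\begin{equation}\label{eq:S}
S(0)-S(\la)=\int_0^\la T(G^{-1}(\mu))\,d\mu.
\end{equation}

\begin{lemma}\label{lem:spread}
There are constants $R_1\in(0,R_*)$ and $A_1\ge1$ such that the following holds
with $Q_1:=Q(A_1n,R_1)$. Suppose that $u$ is a minimizer, or that $u$ is a solution
vanishing on some translate of $Q_1$ contained in $\Ko$. Then $u$ has a zero in
every translate of $Q_1$ contained in $\Ko$.
\end{lemma}

\begin{proof}
\emph{Step 1.} We first compare energies in one dimension. By \eqref{eq:S}, the
quotient $(S(0)-S(\la))/\la$ extends continuously to $[0,G(1)]$, with value $T(0)$
at $\la=0$. By \eqref{eq:fold} and the continuity of $T$, all its values are less
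than $R_*$. Its maximum $R_0$ thus satisfies $T(0)\le R_0<R_*$. Fix
\[
R_0<R<R_1<R_*\quad\text{with}\quad h:=R_1-R<1,
\]
and put $\eta:=\eta(h)$ and $\gamma:=2(R-R_0)G(\eta)>0$.

For $v\in H^1(-R,R)$ with $0\le v\le1$ and $v(\pm R)=1$, set
$E(v):=\int_{-R}^R(\frac12|v'|^2+G(v))$. With $\la:=G(\min v)$ we have
\[
E(v)\ge2R\la+\int_{-R}^R|v'|\sqrt{2(G(v)-\la)}\ge2R\la+2S(\la)
\ge2S(0)+2(R-R_0)\la.
\]
In particular,
\begin{equation}\label{eq:gap}
E(v)\ge2S(0)+\gamma\qquad\text{if }\min v\ge\eta.
\end{equation}
Let $U$ be the even function that vanishes for $|y|\le R-T(0)$, and is positive
with $U'=\sqrt{2G(U)}$ for $R-T(0)<y\le R$. Then $U(\pm R)=1$ and $E(U)=2S(0)$.

\medskip\noindent\emph{Step 2.} We construct a positive supersolution that is small
at one point. Take a bounded Lipschitz function $\tilde g\ge0$ on $\R$, vanishing
on $(-\infty,\e]$ for some $\e\in(0,1)$, such that
\[
\tilde g<g\ \text{ on }(0,1],\qquad 2R\int_0^1(g-\tilde g)\le\frac\gamma2.
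\]
Let $\tilde G(t):=\int_0^t\tilde g$ and $Q:=Q(\ell,R)$, where $\ell>1$. Let $w$
minimize
\[
\tilde J(w):=\int_Q\Big(\frac12|\D w|^2+\tilde G(w)\Big)
\]
with $w=1$ on $\p Q$. Then $w$ is continuous on $Q$, is $C^2$ in the interior, and
solves $\Delta w=\tilde g(w)$. The maximum principle gives $\e\le w\le1$.

Compare $w$ with $1-(1-U(x_n))\min\{1,\ell-|x'|\}$. This function equals $U(x_n)$
for $|x'|\le\ell-1$. Elsewhere its energy density is at most $2G(1)+1$. The shell
$\{\ell-1<|x'|<\ell\}$ has volume at most $n|B'_\ell|/\ell$, and so
\[
\tilde J(w)\le|B'_\ell|\big(2S(0)+Cn/\ell\big).
\]
If $w\ge\eta$ in $Q$, then \eqref{eq:gap}, applied on vertical segments, gives
\[
\tilde J(w)\ge|B'_\ell|\big(2S(0)+\gamma/2\big).
\]
Fix $\ell=A'n$ with $A':=1+2C/\gamma$. The two bounds are then incompatible, so
there is $x^*\in Q$ with $w(x^*)<\eta$.

\medskip\noindent\emph{Step 3.} Let $Z:=\{\xi:\ \xi+Q\subset\Ko\}$. This set is
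convex. We claim that
\begin{equation}\label{eq:below}
u(\xi+\cdot)\le w\quad\text{in }Q,\qquad\text{for every }\xi\in Z.
\end{equation}

Suppose first that $u$ vanishes on a translate of $Q$ in $\Ko$. The set of
$\xi\in Z$ for which $u(\xi+\cdot)<w$ on $Q$ is then nonempty and open. It is also
closed in $Z$. Indeed, there is no contact on $\p Q$, where $u(\xi+\cdot)<1=w$. An
interior contact would violate \eqref{eq:touch}, because $w>0$ and
$\Delta w<g(w)$. Since $Z$ is connected, \eqref{eq:below} follows.

Suppose next that $u$ is a minimizer. After a translation, assume $\xi=0$, and let
$O:=\{x\in Q:u>w\}$. We may replace $u$ by $\min\{u,w\}$ in $Q$, and $w$ by
$\max\{u,w\}$, without changing their boundary values. Adding the two minimality
inequalities, we get
\[
\int_O\big[(G-\tilde G)(u)-(G-\tilde G)(w)\big]\le0.
\]
Since $G-\tilde G$ is strictly increasing, the open set $O$ is empty. This proves
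\eqref{eq:below}.

\medskip\noindent\emph{Step 4.} Put $A_1:=A'+1$, so that
$Q+Q(\sqrt n,h)\subset Q_1$. If $x^0+Q_1\subset\Ko$, then
$x^0+Q(\sqrt n,h)\subset Z$. Evaluating \eqref{eq:below} at $x^*$ shows that
$u\le\eta$ on $x^0+x^*+Q(\sqrt n,h)$. By Lemma~\ref{lem:nondeg}, $u(x^0+x^*)=0$.
\end{proof}

\subsection{Blocking of a dead core}\label{sub:block}
The next lemma allows the half-width to be as large as $R_*$ itself.

\begin{lemma}\label{lem:block}
There are constants $\sigma\in(0,1)$ and $n_1$ such that the following holds for
$n\ge n_1$, $L:=\sigma n$ and any $\rho\ge-L$. Suppose that every point of
$K_L:=K\cap\{L\le x_1\le3L\}$ satisfies
\begin{equation}\label{eq:blockhyp}
|z|\le24L,\qquad\text{and}\qquad |x_n|\le R_*\ \text{ if }|z|\ge\rho.
\end{equation}
Then $u>0$ on $K\cap\{x_1=2L,\ |z|\ge\rho+L\}$.
\end{lemma}

\begin{proof}
\emph{Step 1.} We define the barrier. By \eqref{eq:fold} there is $\de_*\in(0,1)$
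with $T(\de_*)=R_*$. Let $U_*$ be the even solution of $U_*''=g(U_*)$ on
$[-R_*,R_*]$ with $U_*(0)=\de_*$, and extend it by $1$ outside this interval. Then
$\de_*\le U_*\le1$ and $|U_*'|^2\le2G(1)$.

Choose $B>0$ such that
\begin{equation}\label{eq:B}
B(2+a)(1+a)\,\de_*^2/4>C_1,
\end{equation}
and then $s_0>0$ such that $s_0+Bs_0^{2+a}<\de_*/2$. Take
$\Phi\in C^1([0,1])\cap C^2((0,1])$ with $\Phi'>0$ and
\[
\Phi(s)=s+Bs^{2+a}\ \text{ on }[0,s_0],\qquad \Phi(s)=s\ \text{ on }[\de_*/2,1].
\]
The function $v:=\Phi^{-1}(u)$ belongs to $C(K)\cap C^1(\Ko)$. For $\tau\ge\rho$
put
\[
t_\tau(x):=|z|-\tau-\frac{26}{L}(x_1-2L)^2,\qquad
V_\tau(x):=U_*(x_n)-e^{-t_\tau(x)}.
\]
At points of $K_L$ with $z\ne0$ we have $1\le|\D t_\tau|\le53$. If $n\ge3000$, we
also have
\begin{equation}\label{eq:N}
N:=\Delta t_\tau-|\D t_\tau|^2\ge\frac{n-3}{24L}-\frac{52}{L}-53^2
\ge\frac1{48\sigma}-53^2.
\end{equation}
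Thus $N$ exceeds any prescribed constant when $\sigma$ is small.

We claim that, for small $\sigma$,
\begin{equation}\label{eq:claim}
v>V_\tau\quad\text{on }K_L,\qquad\text{for all }\tau\ge\rho.
\end{equation}
The lemma follows from this claim. Indeed, if $x_1=2L$ and $|z|\ge\rho+L$, then
$V_\rho\ge\de_*-e^{-L}$, which is positive for large $n$.

\medskip\noindent\emph{Step 2.} For $\tau>24L$ we have $t_\tau<0$ on $K_L$, hence
$V_\tau<0\le v$. If \eqref{eq:claim} fails, there are therefore $\tau\ge\rho$ and
$\bar x\in K_L$ such that $v\ge V_\tau$ on $K_L$, with equality at $\bar x$. From
now on we omit the index $\tau$.

Since $V(\bar x)\ge0$, we have $t(\bar x)\ge0$. On the faces $x_1=L$ and $x_1=3L$
we have $t\le24L+L-26L<0$, and on $\p K$ we have $v=1>V$. So $\bar x$ is an
interior point of $K_L$. The inequality $t(\bar x)\ge0$ also gives
$|\bar z|\ge\rho$. As $\bar x$ is interior, \eqref{eq:blockhyp} yields
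$|\bar x_n|<R_*$.

Next, $\bar z\ne0$. Otherwise, for small $z$,
\[
v(\bar x_1,z,\bar x_n)-v(\bar x)\ge e^{-t(\bar x)}\big(1-e^{-|z|}\big),
\]
which contradicts the differentiability of $v$. Thus $V$ is $C^2$ near $\bar x$,
and $\D v(\bar x)=\D V(\bar x)\ne0$. Since $\D u=0$ on the dead core, it follows
that $u(\bar x)>0$.

Consequently $u-\Phi(V)$ is $C^2$ near $\bar x$ and has a local minimum there. At
$\bar x$ this gives
\begin{equation}\label{eq:contact}
g(\Phi(V))\ge\Phi'(V)\big(g(U_*)+Ne^{-t}\big)+\Phi''(V)|\D V|^2.
\end{equation}
At the same point,
\[
e^{-t}=U_*-V\in(0,1],\qquad e^{-2t}\le|\D V|^2\le2G(1)+53^2.
\]

\medskip\noindent\emph{Step 3.} We show that \eqref{eq:contact} is impossible when
$N$ is larger than a positive constant depending only on $g$. There are three
cases.

If $V\ge\de_*/2$, then \eqref{eq:contact} reads $g(V)\ge g(U_*)+N(U_*-V)$. This is
false when $N$ exceeds the Lipschitz constant of $g$ on $[\de_*/2,1]$.

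If $s_0\le V<\de_*/2$, then $e^{-t}\ge\de_*/2$. In this range $g\circ\Phi$ and
$|\Phi''|$ are bounded, and $\Phi'$ is bounded away from zero. So
\eqref{eq:contact} again fails for large $N$.

If $0<V<s_0$, then $|\D V|\ge e^{-t}\ge\de_*/2$ and $\Phi(V)\ge V$. By
\eqref{eq:B} and \eqref{eq:g},
\[
\Phi''(V)|\D V|^2>C_1V^a\ge C_1\Phi(V)^a\ge g(\Phi(V)).
\]
So \eqref{eq:contact} fails for every $N\ge0$.

In view of \eqref{eq:N}, a small $\sigma$ excludes all three cases. This proves
\eqref{eq:claim}.
\end{proof}

\subsection{Construction of the domain}\label{sub:domain}
With the constants of Lemmas~\ref{lem:spread} and \ref{lem:block}, put
\[
L:=\sigma n,\qquad D:=\frac{A_1}{\sigma}\ge1,\qquad
\kappa:=\frac{R_*-R_1}{200D},
\]
and
\[
Q_0:=Q(L/10,\,R_*+\kappa/4),\qquad Q_1=Q(DL,R_1).
\]
The numbers $\sigma$, $D$ and $\kappa$ do not depend on $n$. We can therefore fix
$n_0\ge n_1$ such that $\sigma n/10\ge A(R_*+\kappa/4)\sqrt n$ for all $n\ge n_0$.
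For these $n$, Lemma~\ref{lem:create} says that
\begin{equation}\label{eq:zero}
u(x)=0\qquad\text{whenever }x+Q_0\subset K.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:nonconvex}]
\emph{Step 1.} Let $H:=30D+R_*/\kappa$, and consider the convex body
\[
K_1:=\Big\{x_1\le HL,\quad |z|\le8x_1,\quad
|x_n|\le R_*+\frac\kappa L\big(x_1-|z|\big)\Big\}.
\]
Fix a unit vector $e\in\R^{n-2}$. The following compact sets lie in the interior of
$K_1$:
\begin{align*}
P_1&:=(L,0,0)+Q_0,\\
P_2&:=(20DL,\,140DL\,e,\,0)+Q_1,\\
P_3&:=((H-3D)L,0,0)+Q_1+Q_0.
\end{align*}
Indeed, on $P_1$ we have $x_1-|z|\ge4L/5$ and $|z|\le L/10$. On $P_2$ we have
\[
19DL\le x_1\le21DL,\qquad 139DL\le|z|\le141DL<8x_1,
\]
and $R_*-122D\kappa>R_1$. On $P_3$ we have $(H-5D)L\le x_1\le(H-D)L$ and
$|z|\le2DL$, while
\[
|x_n|\le2R_*+\kappa<R_*+\kappa(H-7D).
\]
Smooth uniformly convex bodies are dense among convex bodies in the Hausdorff
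metric. Approximating a slightly shrunken copy of $K_1$, we find one such body $K$
with
\[
P_1\cup P_2\cup P_3\subset\Ko,\qquad K\subset K_1.
\]

\medskip\noindent\emph{Step 2.} Let $u$ be any solution in $K$. By \eqref{eq:zero}
and $P_1\subset K$, it vanishes at $p^1:=(L,0,0)$. By \eqref{eq:zero} and
$P_3\subset\Ko$, it vanishes on a translate of $Q_1$ in $\Ko$.
Lemma~\ref{lem:spread} then gives a zero $p^2=(s,\zeta,y)\in P_2$. Here $s\ge19L$
and $|\zeta|\ge6s$.

The segment from $p^1$ to $p^2$ meets $\{x_1=2L\}$ at a point $p\in K$ at which
\[
|z|=\frac{L|\zeta|}{s-L}\ge6L.
\]
Since $K\subset K_1$, condition \eqref{eq:blockhyp} holds with $\rho=3L$.
Lemma~\ref{lem:block} gives $u(p)>0$. Thus the dead core contains $p^1$ and $p^2$
but not the segment between them.
\end{proof}

\section{Proof of Theorem~\ref{thm:disconnected}}\label{sec:two}

We keep the notation of Subsection~\ref{sub:domain}. This time the cross-sections
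become thinner as they become wider.

\begin{proof}[Proof of Theorem~\ref{thm:disconnected}]
Consider the convex body
\[
K_2:=\Big\{x_1\le6DL,\quad |z|\le8x_1,\quad
|x_n|\le R_*+\kappa\Big(1-\frac{x_1}L\Big)\Big\}.
\]
Its interior contains $(L/2,0,0)+Q_0$, on which $2L/5\le x_1\le3L/5$. It also
contains $(4DL,0,0)+Q_1$, on which $3DL\le x_1\le5DL$, because
$R_*-5D\kappa>R_1$. Let $K\subset K_2$ be a smooth uniformly convex body that has
both cylinders in its interior, and let $u$ be a minimizer in $K$.

By \eqref{eq:zero}, $u$ has a zero with $x_1=L/2$. By Lemma~\ref{lem:spread}, it
has a zero with $x_1\ge3DL\ge3L$. On the other hand, \eqref{eq:blockhyp} holds with
$\rho=-L$, so $u>0$ on all of $K\cap\{x_1=2L\}$. This hyperplane separates the dead
core into two nonempty parts.
\end{proof}

\begin{remark}
Let $\Lambda(K)$ be the infimum of those $\la>0$ for which \eqref{eq:main}, with
$\la g$ in place of $g$, has a solution with nonempty dead core. The analogous
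constant of the Bernoulli problem satisfies a Brunn--Minkowski inequality
\cite{BS}. No such inequality holds here when $n\ge n_0$. Take
\[
K'=Q(L,R_*+\kappa),\qquad K''=Q(2DL,R_*-4D\kappa),\qquad\theta=\frac1{2D}.
\]
By \eqref{eq:zero} and Lemma~\ref{lem:spread}, $\Lambda(K')\le1$ and
$\Lambda(K'')\le1$. The body $(1-\theta)K'+\theta K''$ is contained in
$Q(2L,R_*-\kappa)$. Lemma~\ref{lem:block}, with $\rho=-L$, applies to all its
translates in the direction $x_1$. This remains true after a dilation by any factor
up to a number slightly larger than $1$. By scaling,
$\Lambda((1-\theta)K'+\theta K'')>1$.
\end{remark}

\section{Proof of Theorem~\ref{thm:levels}}

Call a solution \emph{quasi-convex} if $\{u<l\}$ is convex for all $0<l<1$. We show
that quasi-convex solutions in long ellipsoids would force $T$ to be
nonincreasing. Compactness comes from the following estimate.

\begin{lemma}\label{lem:lip}
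A quasi-convex solution, extended by $1$ outside $K$, is Lipschitz in $\R^n$ with
constant $M:=\sqrt{1+4G(1)}$.
\end{lemma}

\begin{proof}
Let $\psi(t):=\int_0^t(1+4G(s))^{-1/2}\,ds$. Then $\psi'\ge1/M$, and
$\psi''=-2g\,(\psi')^3$ on $(0,1]$.

Suppose that $u(x^0)<u(x^1)=:l$. The set $O:=\{u<l\}\subset\Ko$ is open and convex,
and does not contain $x^1$. So there is a unit vector $e$ with $e\cdot(x^1-x)\ge0$
on $\overline O$. The function
\[
\phi(x):=\psi(u(x))+e\cdot(x^1-x)
\]
is at least $\psi(l)$ on $\p O$. At a minimum point of $\phi$ inside $O$ we would
have $\psi'(u)\D u=e$. Then $u>0$ at that point, and
\[
\Delta\phi=\psi'(u)g(u)+\psi''(u)|\D u|^2=-\psi'(u)g(u)<0,
\]
which is impossible. Hence $\phi(x^0)\ge\psi(l)$, and so
$u(x^1)-u(x^0)\le M|x^1-x^0|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:levels}]
\emph{Step 1.} By Lemma~\ref{lem:create}, applied with half-width $(R+R_*)/2$,
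every solution in $K_\e$ vanishes at the origin when $\e$ is small. Suppose that
there are $\e_k\to0$ and quasi-convex solutions $u_k$ in $K_{\e_k}$, and extend
them by $1$. Let $e_1$ be the first coordinate vector of $\R^{n-1}$, and put
\[
m_k(s):=\min_{y\in\R}u_k(se_1/\e_k,\,y),\qquad 0\le s\le1.
\]
For large $k$, the function $m_k$ is continuous, with $m_k(0)=0$ and $m_k(1)=1$.
It is nondecreasing, since each set $\{m_k<l\}$ with $l>0$ is an interval
containing $0$.

For $\de\in(0,1)$ choose $s_k(\de)$ with $m_k(s_k(\de))=\de$. We claim that
\begin{equation}\label{eq:limit}
r_k(\de):=R\sqrt{1-s_k(\de)^2}\longrightarrow T(\de).
\end{equation}
Each $r_k$ is nonincreasing in $\de$. So \eqref{eq:limit} implies that $T$ is
nonincreasing on $(0,1)$, and by continuity on $[0,1]$. This contradicts
\eqref{eq:fold}. It remains to prove \eqref{eq:limit}.

\medskip\noindent\emph{Step 2.} Fix $\de$, and pass to any subsequence along which
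$r_k(\de)$ has a limit $r$. By Lemma~\ref{lem:lip}, $r\ge(1-\de)/M>0$. Along a
further subsequence,
\[
u_k\big(x'+s_k(\de)e_1/\e_k,\,x_n\big)\longrightarrow v(x)
\]
locally uniformly. The limit is $M$-Lipschitz and has convex sublevel sets. The
translated ellipsoids converge to the slab $\{|x_n|\le r\}$, so
\[
v=1\ \text{ if }|x_n|\ge r,\qquad
\Delta v=g(v)\ \text{ in }\{v>0,\ |x_n|<r\},\qquad
\min_y v(0,y)=\de.
\]

We have $l_0:=\sup_{x'}v(x',0)<1$. Otherwise a limit of horizontal translates of
$v$ would attain the maximum value $1$ at the origin and have Laplacian $g(1)>0$
there.

For $l_0<l\le1$, the open convex set $\{v<l\}$ contains the hyperplane
$\{x_n=0\}$, so it is a horizontal slab. Hence $\max\{v,l_0\}$ depends only on
$x_n$. By the Lipschitz bound, $v$ depends only on $x_n$ in
$\{x_n>r-(1-l_0)/M\}$.

\medskip\noindent\emph{Step 3.} Let $y_0\in[-r,r)$ be the smallest number such that
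$v$ depends only on $x_n$ in $\{x_n\ge y_0\}$. In this region $v\ge\de$. Suppose
that $y_0>-r$. Then $v\ge\de/2$ in a slab $\Sigma=\{y_1<x_n<r\}$ with
$-r<y_1<y_0$.

For any $\xi'\in\R^{n-1}$, the function $w(x):=v(x'+\xi',x_n)-v(x)$ is $C^2$ in
$\Sigma$. It satisfies $|\Delta w|\le C|w|$ there, because $g$ is Lipschitz on
$[\de/2,1]$, and it vanishes on an open subset of $\Sigma$. By the unique
continuation theorem \cite{Aro}, a function with these properties in a connected
open set vanishes identically. Thus $v$ depends only on $x_n$ in $\Sigma$, contrary
to the choice of $y_0$.

Hence $v(x)=V(x_n)$, where $V''=g(V)$ on $(-r,r)$, $V(\pm r)=1$ and $\min V=\de$.
This means that $r=T(\de)$, and \eqref{eq:limit} follows.
\end{proof}

\appendix

\section{A property of singular terms}\label{app:singular}

Here we show that \eqref{eq:fold} holds for every singular term. No monotonicity
and no rate of blow-up are needed.

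\begin{proposition}\label{prop:singular}
If $g$ satisfies \eqref{eq:g} and $g(t)\to\infty$ as $t\to0$, then
$\max_{[0,1]}T>T(0)$.
\end{proposition}

\begin{proof}
For $r>0$ let
\[
k(r):=\sqrt r-\sqrt{(r-1)_+}-\frac1{2\sqrt r},\qquad
P(r):=-\int_0^rk=\sqrt r-\int_{(r-1)_+}^r\sqrt s\,ds.
\]
Then $|k(r)|\le r^{-1/2}$ and $0<P(r)\le\min\{r^{1/2},r^{-1/2}\}$.

Suppose that $T\le T(0)$ on $[0,1]$. By \eqref{eq:S}, for $0<\la\le G(1)$,
\[
0\ge S(0)-S(\la)-\la T(0)=\sqrt{2\la}\int_0^1k\big(G(t)/\la\big)\,dt.
\]
Divide by $\sqrt2\,\la^{5/2}$ and integrate over $\e<\la<G(1)$. Fubini's theorem
applies because $\int_0^1G^{-1/2}<\infty$. We obtain
\[
\int_0^1\frac{P(G(t)/G(1))}{G(t)}\,dt\le\int_0^1\frac{P(G(t)/\e)}{G(t)}\,dt
=\int_0^{G(1)/\e}\frac{P(r)}{r\,g(G^{-1}(\e r))}\,dr.
\]
The left-hand side is positive and independent of $\e$. On the right, $P(r)/r$ is
integrable on $(0,\infty)$, while $1/g$ is bounded and tends to $0$ at the origin.
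So the right-hand side tends to $0$ as $\e\to0$, a contradiction.
\end{proof}

\section{Convexity for nonnegative powers}\label{app:positive}

The following statement is an application of the concavity maximum principle of
Korevaar \cite{Kor} and Kennington \cite{Ken}, in the spirit of Kawohl \cite{Kaw}.
We claim no novelty for it, and include the proof for completeness.

\begin{proposition}\label{prop:positive}
Let $g(t)=t^q$ with $0\le q<1$, let $K$ be a smooth convex body, and let $u$ be the
minimizer. Then $\sqrt{1-u}$ is concave.
\end{proposition}

\begin{proof}
The energy is strictly convex, and its minimizer satisfies
$0\le\Delta u\le u^q$ in the sense of distributions, with the convention $0^0=1$.
Put $v:=\sqrt{1-u}$ and $f(t):=\frac12(1-t^2)^q$. On $[0,1]$ the function $f$ is
concave and nonincreasing, so $tf(t)$ is concave.

Let $\underline\Delta v(x)$ be the lower limit, as $r\to0$, of $2n/r^2$ times the
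mean of $v-v(x)$ over $\p B_r(x)$. Then
\begin{equation}\label{eq:sqrt}
-v\,\underline\Delta v\le|\D v|^2+f(v)\qquad\text{in }\Ko.
\end{equation}
Where $v<1$, this holds classically and with equality. At a zero of $u$ it follows
from $\Delta u\le u^q$ and $v=1-(\frac12+o(1))u$.

Suppose that $v$ is not concave. Write $x^\theta:=(1-\theta)x^0+\theta x^1$ and
$v_\theta:=v(x^\theta)$, and choose $x^0,x^1\in K$ and $\theta\in[0,1]$ that
maximize
\[
\bar v-v_\theta,\qquad\text{where }\bar v:=(1-\theta)v_0+\theta v_1.
\]
The maximum is positive, so $0<\theta<1$. The point $x^\theta$ lies in $\Ko$, since
otherwise the whole segment lies in $\p K$, where $v=0$. By Hopf's lemma,
$v\ge c\dist(\cdot,\p K)^{1/2}$. If $x^0$ or $x^1$ were on $\p K$, moving it inward
would therefore increase $\bar v-v_\theta$. So all three points are interior, and
$\D v$ takes a common value $p$ at them. Moreover $v_\theta<1$.

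Move $x^i$ to $x^i+v_i\xi$ for $i=0,1$, so that $x^\theta$ moves to
$x^\theta+\bar v\xi$. Averaging over $|\xi|=r$ and letting $r\to0$, we get
\[
(1-\theta)v_0^2\,\underline\Delta v(x^0)+\theta v_1^2\,\underline\Delta v(x^1)
\le\bar v^2\Delta v(x^\theta).
\]
By \eqref{eq:sqrt}, the concavity of $tf(t)$ and the monotonicity of $f$,
\[
\frac{\bar v^2}{v_\theta}\big(|p|^2+f(v_\theta)\big)
\le\bar v\big(|p|^2+f(\bar v)\big)\le\bar v\big(|p|^2+f(v_\theta)\big).
\]
Since $f(v_\theta)>0$, this gives $\bar v\le v_\theta$, a contradiction.
\end{proof}

\end{document}
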